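\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Counting Proof of the Sum Capacity with Alternating Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sun, Geng and Jafar determined the sum capacity of the two user finite field interference channel whose cross links switch on and off and whose transmitters know only the topology. We give a proof that uses no entropy, no Fano inequality and no genie. The number of correctly decoded message pairs is the inner product of two matrices, one for each receiver. A single pigeonhole observation bounds these matrices, and the three outer bounds are then three standard estimates of an inner product. The same lines give a strong converse and the exact zero-error optimum at every block length.
\end{abstract}

\section{Introduction}
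When the relays of a wired network use linear network coding, the sources and destinations see an interference channel over a finite field. Topological interference management \cite{Jafar} asks how much such a channel can carry if the transmitters know only which links are present. Sun, Geng and Jafar \cite{SGJ} let the set of links change with time. Their main theorem gives the sum capacity of the two user interference channel, and shows that coding across topologies can beat coding for each one separately. Three user networks are treated in \cite{GCS}, and a related binary fading model in \cite{VMA}.

The optimal scheme is a short repetition code, so the difficulty lies in the converse, which consists of three bounds. In \cite{SGJ} they come from two different arguments, both based on Fano's inequality. One bound is obtained by cancelling entropy terms between the receivers. For the other two, a genie gives one receiver enough side information to imitate the other, and a multiple access bound is applied. Bounds of these two types go back to the work of El Gamal and Costa on deterministic channels \cite{EGC}. The short converse of Xu, Zeng, Guan and Ho \cite{XZGH} for linear deterministic channels is divided in the same way, into an entropy cancellation and a genie argument.

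The aim of this note is to replace both arguments by one count, using only the pigeonhole principle and the Cauchy--Schwarz inequality. Several ingredients are known. That a receiver can recover the interference from its output and its own message is the defining property of the channels in \cite{EGC}. Comparing correctly decoded messages with available outputs is classical in strong converses \cite{Wolfowitz}, and Meng \cite{Meng} applies it to a binary interference channel in which the correct message pairs inject into one output. Splitting a set of pairs into rectangles is standard in communication complexity \cite{Yao}. The achievable scheme is that of \cite{SGJ}. What we add is the inner product form of the count, and a second moment estimate for the one bound that no such injection can give. The extensions in \cite{SGJ} to the $X$ channel, the broadcast channel and three users are not considered here.

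\section{System model}
We use the model of \cite{SGJ}. At channel use $i\in\{1,\ldots,n\}$, receiver $r\in\{1,2\}$ observes
\begin{equation}
Y_r(i)=h_{r1}(i)X_1(i)+h_{r2}(i)X_2(i),
\end{equation}
with all quantities in a finite field $\mathbb{F}_q$. The direct coefficients $h_{11}(i)$ and $h_{22}(i)$ never vanish. The cross coefficients put each channel use in one of four states:
\begin{center}
\begin{tabular}{c|cccc}
 & $A$ & $B$ & $C$ & $D$\\ \hline
$h_{12}(i)$ & $\neq0$ & $0$ & $\neq0$ & $0$\\
$h_{21}(i)$ & $0$ & $\neq0$ & $\neq0$ & $0$
\end{tabular}
\end{center}
Each letter $S\in\{A,B,C,D\}$ also denotes the set of channel uses in that state. Its size is $n_S$, and $n_S/n\to\lambda_S$ as $n\to\infty$. The nonzero coefficients may be constant or time-varying, and deterministic or random.

All terminals know the topology, and the transmitters know nothing more about the channel. Each receiver also knows the coefficients of its incoming links. This is used by the scheme of \cite{SGJ} and is stated explicitly in \cite{GCS}.

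Transmitter $r$ has a message for receiver $r$ that is uniform on $M_r$ values. The messages are independent of each other and of the channel. Encoders and decoders are arbitrary, and in particular need not be linear. Let $P_c$ be the probability that both receivers decode correctly. A rate pair $(R_1,R_2)$ is achievable if there are codes with $M_r\geq q^{nR_r}$ and $P_c\to1$. The sum capacity is the supremum of $R_1+R_2$ over achievable pairs.

\section{Main Results}
We state the capacity theorem, followed by the finite block length statement from which we obtain it.

\subsection{Sum Capacity}
\begin{theorem}[Sun, Geng and Jafar \cite{SGJ}]
\label{thm:cap}
With alternating connectivity, the two user interference channel has sum capacity
\[
C_\Sigma=1+\lambda_D+\min(\lambda_A,\lambda_B,\lambda_C).
\]
\end{theorem}

Section IV.A contains the proof. It covers every field size and all state fractions, and it shows that $P_c\to0$ exponentially fast at sum rates above $C_\Sigma$.

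\subsection{Finite Block Length}
\begin{theorem}
\label{thm:count}
Let $K=n+n_D+\min(n_A,n_B,n_C)$. Every code of length $n$ satisfies
\begin{equation}
\label{main}
P_c^2\,M_1M_2\leq q^{K},
\end{equation}
even if all terminals know all coefficients. There is a code with $P_c=1$ and $M_1M_2=q^K$ whose encoders use only the topology.
\end{theorem}

Section IV.B contains the proof. An example explains the square in (\ref{main}). Take one use of state $A$ and one of state $B$, so that $K=2$, and let each transmitter send two uncoded symbols. Receiver 1 sees $X_1(B)$ without interference, and receiver 2 sees $X_2(A)$ without interference. Suppose that both decode on the guess that $X_1(B)=X_2(A)$. Then $P_c=1/q$ and $M_1M_2=q^4$, so (\ref{main}) holds with equality. Here $q^3>q^K$ message pairs are decoded correctly. Thus the correct pairs cannot in general be injected into a set of size $q^K$, which is why a second moment appears below.

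\section{Proofs}
\subsection{Proof for Theorem \ref{thm:cap}}
Apply Theorem \ref{thm:count} and note that $K/n\to C_\Sigma$. By (\ref{main}), codes of rates $(R_1,R_2)$ have
\[
P_c\leq q^{-(n(R_1+R_2)-K)/2},
\]
which tends to $0$ if $R_1+R_2>C_\Sigma$. The error-free codes have sum rate $K/n$, so $C_\Sigma$ is the sum capacity. \hfill$\Box$

\subsection{Proof for Theorem \ref{thm:count}}
\textit{Outer bound.} Fix the coefficients and any randomness used by the code. This loses nothing, because an upper bound on $P_c$ survives averaging.

Call the part of a codeword that reaches the other receiver its \emph{footprint}. A message of user 1 has a footprint $u\in\mathbb{F}_q^{B\cup C}$, and a message of user 2 has a footprint $v\in\mathbb{F}_q^{A\cup C}$. The output of each receiver depends only on its own message and the other user's footprint. Define two matrices:
\begin{itemize}
\item $F(u,v)$ is the number of messages of user 1 with footprint $u$ that are decoded correctly under interference $v$;
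\item $G(u,v)$ is the number of messages of user 2 with footprint $v$ that are decoded correctly under interference $u$.
\end{itemize}
Among the message pairs with footprints $(u,v)$, exactly $F(u,v)G(u,v)$ are decoded correctly at both receivers. The total number of such pairs is therefore
\begin{equation}
\label{inner}
N=P_c\,M_1M_2=\sum_{u,v}F(u,v)\,G(u,v).
\end{equation}

Consider the pairs $(w_1,v)$ such that message $w_1$ of user 1 is decoded correctly under interference $v$. \emph{Distinct pairs give distinct outputs} $Y_1\in\mathbb{F}_q^n$. Indeed, the decoder recovers $w_1$ from $Y_1$, and subtracting the contribution of $w_1$ reveals $v$, since $h_{12}\neq0$ on $A\cup C$. Now the footprint $u$ of $w_1$ determines $Y_1$ on $B$, and $(u,v)$ determines $Y_1$ on $B\cup C$. Counting the possible outputs with nothing fixed, with $u$ fixed, and with $(u,v)$ fixed gives
\begin{equation}
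\label{F}
\sum_{u,v}F\leq q^n,\quad \sum_{v}F\leq q^{n-n_B},\quad F\leq q^{n_A+n_D}.
\end{equation}
Exchanging the users gives
\begin{equation}
\label{G}
\sum_{u,v}G\leq q^n,\quad \sum_{u}G\leq q^{n-n_A},\quad G\leq q^{n_B+n_D}.
\end{equation}
Each message has just one footprint, so $\sum_u\max_vF\leq M_1$. Hence
\[
\sum_{u,v}F^2\leq\sum_u\Big(\max_vF\Big)\Big(\sum_vF\Big)\leq M_1q^{n-n_B},
\]
and likewise $\sum_{u,v}G^2\leq M_2q^{n-n_A}$.

We now estimate the inner product (\ref{inner}) in three ways, the last by Cauchy--Schwarz:
\begin{align}
N&\leq(\max F)\textstyle\sum G\leq q^{n+n_D+n_A},\label{bA}\\
N&\leq(\max G)\textstyle\sum F\leq q^{n+n_D+n_B},\label{bB}\\
N^2&\leq\textstyle\sum F^2\,\sum G^2\leq M_1M_2\,q^{n+n_D+n_C}.\label{bC}
\end{align}
In (\ref{bC}) we used $2n-n_A-n_B=n+n_D+n_C$. Since $P_c^2M_1M_2=N^2/(M_1M_2)\leq N$, these three lines prove (\ref{main}).

\textit{Achievable scheme} (from \cite{SGJ}). Let $m=\min(n_A,n_B,n_C)$. For each $j\leq m$, group the $j$th uses of $A$, $B$ and $C$, and send four fresh symbols over them as follows:
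\begin{center}
\begin{tabular}{c|ccc}
 & $A$ & $B$ & $C$\\ \hline
Transmitter 1 & $a'$ & $a$ & $a$\\
Transmitter 2 & $b$ & $b'$ & $b$
\end{tabular}
\end{center}
Receiver 1 solves for $a$ in $B$, then $b$ in $C$, then $a'$ in $A$. Receiver 2 solves for $b$ in $A$, then $a$ in $C$, then $b'$ in $B$. Each step is one equation in one unknown with a nonzero coefficient. In state $D$ both users send a fresh symbol, and in every remaining channel use only user 1 does. User 1 thus delivers $n-m$ symbols and user 2 delivers $n_D+2m$ symbols, all without error. The total is $K$. \hfill$\Box$

\medskip
\textit{Remark 1:} The three estimates in (\ref{F}) are counting analogues of the terms $H(Y_1)$, $H(Y_1|U)$ and $H(Y_1|U,V)$ in the region of \cite{EGC}, where $U$ and $V$ are the footprints.

\textit{Remark 2:} Theorem \ref{thm:cap} also follows when the topology is random, with $n_S/n\to\lambda_S$ in probability, whether it is known in advance or only causally. For $\delta>0$, averaging over the topology gives
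\[
P_c\leq\Pr[K>n(C_\Sigma+\delta)]+q^{-n(R_1+R_2-C_\Sigma-\delta)/2},
\]
which tends to $0$ if $R_1+R_2>C_\Sigma+\delta$. For achievability, run the scheme on the first $\lfloor(1-\delta)\lambda_Sn\rfloor$ uses of each state $S$. This needs no knowledge of future states, and it fails only if some state occurs too rarely, an event of vanishing probability. Then let $\delta\to0$.

\section{Conclusion}
Once messages are sorted by the interference they cause, the number of correctly decoded pairs becomes an inner product. The three terms of $\min(\lambda_A,\lambda_B,\lambda_C)$ are its $(\ell^\infty,\ell^1)$, $(\ell^1,\ell^\infty)$ and $(\ell^2,\ell^2)$ estimates. This gives the sum capacity with alternating connectivity by elementary counting, with a bound on the success probability at every block length.

\end{document}
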